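\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Dyer--Lashof extensions of Brown--Gitler modules]{A short proof of Kuhn's description of the Dyer--Lashof extensions of Brown--Gitler modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G(n)$ be the free unstable right module over the mod 2 Steenrod algebra on a class of degree $n$. The Dyer--Lashof operation $Q^r$ determines an extension of $G(n+r)$ by $\Sigma^{-1}G(n)$. Kuhn proved that this is pulled back from the extension attached to the $\Z/2$--transfer, along the map that picks out the sum of all basis elements.

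We give a shorter proof. Pairing with the sum of all basis elements amounts to setting every polynomial variable equal to $1$, and the theorem follows because this substitution kills $Sq(\xi_j)=\xi_j+\xi_{j-1}^2$.
\end{abstract}

\maketitle

\section{Introduction and main results} \label{intro}

Let $A$ be the mod 2 Steenrod algebra. Unless we say otherwise, a module is a graded, locally finite right $A$--module, such as the mod 2 homology of a spectrum, and $\Ext$ is formed in the category of these. A module is unstable if $xSq^k=0$ whenever $2k>|x|$. For $n\geq 0$, the Brown--Gitler module $G(n)$ is the free unstable module on a class $\iota_n$ of degree $n$.

The work of Kuhn and McCarty \cite{KM} on infinite loopspaces equips the groups $\Ext_A^{s,s}(G(n),M)=\Ext_A^s(G(n),\Sigma^{-s}M)$ with Dyer--Lashof operations
$$Q^r:\Ext_A^{s,s}(G(n),M)\ra \Ext_A^{s+1,s+1}(G(n+r),M).$$
Kuhn \cite{Kuhn} observed that $Q^r$ is given by splicing with its value on the identity of $G(n)$. This value is denoted $Q^r(\iota_n)$, and is the class of an extension
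$$0\ra \Sigma^{-1}G(n)\ra Q(n,r)\ra G(n+r)\ra 0.$$
His main theorem builds all of these extensions from one stunted projective space. The purpose of this note is to prove that theorem more simply.

\subsection{The pullback theorem}

Let $P_j$ be the Thom spectrum of $j$ times the tautological line bundle on $\mathbb{RP}^\infty$. The left $A$--module $H^*(P_{-1})$ has basis $\{t^j \mid j\geq -1\}$, and
\begin{equation} \label{t formula}
Sq^i t^{-1}=t^{i-1} \quad \text{for all } i\geq 0.
\end{equation}
Write $\{t_j\}$ for the dual basis of $H_*(P_{-1})$. Collapsing the bottom cell of $P_{-1}$ gives $P_0=\Sigma^\infty\mathbb{RP}^\infty_+$, and the next map in the cofibration sequence is the transfer. For each module $M$ we obtain an extension
\begin{equation} \label{basic ses}
0\ra \Sigma^{-1}M\ra M\otimes H_*(P_{-1})\ra M\otimes H_*(P_0)\ra 0,
\end{equation}
in which $\sigma^{-1}x$ maps to $x\otimes t_{-1}$. Pulling it back defines
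$$\delta_M:\Hom_A(G(m),M\otimes H_*(P_0))\ra \Ext_A^{1,1}(G(m),M).$$

As $Sq(I)$ runs through the Milnor basis, the nonzero elements $\iota_nSq(I)$ form a basis of $G(n)$. Tensoring these with the $t_j$ gives bases of $G(n)\otimes H_*(P_{-1})$ and $G(n)\otimes H_*(P_0)$. For $n,r\geq 0$, let
$$z(n,r)\in G(n)\otimes H_*(P_{-1})$$
be the sum of all basis elements of degree $n+r$. Its image in $G(n)\otimes H_*(P_0)$ is the corresponding sum there. That module is unstable, so there is a unique map
$$q(n,r):G(n+r)\ra G(n)\otimes H_*(P_0)$$
taking $\iota_{n+r}$ to this image.

\begin{thm}[Kuhn {\cite[Thm.~1.4]{Kuhn}}] \label{main thm}
For all $n,r\geq 0$, we have $\delta_{G(n)}(q(n,r))=Q^r(\iota_n)$. In other words, there is a pullback diagram of extensions
$$
\xymatrix@C=1.4em{
0\ar[r] & \Sigma^{-1}G(n)\ar@{=}[d]\ar[r] & Q(n,r)\ar[d]\ar[r] & G(n+r)\ar[d]^{q(n,r)}\ar[r] & 0\\
0\ar[r] & \Sigma^{-1}G(n)\ar[r] & G(n)\otimes H_*(P_{-1})\ar[r] & G(n)\otimes H_*(P_0)\ar[r] & 0.}
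$$
\end{thm}

\subsection{The two steps of the proof}

The first step restates the definition of $Q^r(\iota_n)$ in terms of Steenrod squares on a single element.

\begin{lem} \label{recognition lem}
An extension $0\ra\Sigma^{-1}G(n)\ra E\ra G(n+r)\ra 0$ represents $Q^r(\iota_n)$ if $\iota_{n+r}$ has a lift $z\in E$ such that, for all $k$ with $2k>n+r$,
$$zSq^k=\begin{cases}\sigma^{-1}\iota_n & \text{if } k=r+1,\\ 0 & \text{otherwise.}\end{cases}$$
\end{lem}

The second step, which is the only calculation in the proof, shows that the sum of all basis elements behaves in this way.

\begin{prop} \label{key prop}
The coefficient of $t_{-1}$ in $z(n,r)Sq^k$ is $\iota_n$ if $k=r+1$, and is $0$ for every other $k$.
\end{prop}

The same calculation recovers Kuhn's companion result, which is not needed for Theorem~\ref{main thm}.

\begin{prop}[Kuhn {\cite[Prop.~1.2]{Kuhn}}] \label{onto prop}
Let $M$ be unstable and $m\geq 0$. Then $\delta_M$ is surjective. It is bijective if $M$ vanishes above degree $n$ and $m\geq 2n-1$.
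\end{prop}

\subsection{Organization of the rest of the paper}

In \S\ref{background sec} we recall Milnor's coproduct formula and the definition of $Q^r$, and read off Lemma~\ref{recognition lem}. The complex used in that definition is from \cite{KM}, and descends from work of Singer \cite{Singer}, Goerss \cite{Goerss}, and Lannes and Zarati \cite{LZ}. The role of $H^*(P_{-1})$ in this subject is explained in Powell's notes \cite{Powell}.

Proposition~\ref{key prop} and Theorem~\ref{main thm} are proved in \S\ref{main sec}. The only earlier proof that we know is Kuhn's, in \cite[\S3]{Kuhn}. It first presents $\Ext^{1,1}$ as a cokernel, using a vanishing result for the higher differentials of the complex. It then factors the first differential through an auxiliary map, expands that map on arbitrary tensors as a sum of Dyer--Lashof operations, and inverts the expansion with the antipode of $A$. Finally it identifies the answer with $z(n,r)$ by a formula of Milnor. Like Kuhn, we compute a connecting map on a lift and use (\ref{t formula}). But we test the one element $z(n,r)$ against polynomials, and a single substitution then replaces these five steps.

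Treating the dual of $G(n)$ as a space of polynomials is an idea of Miller \cite{Miller}. It is also used in \cite{BBKL}, where the dual of Theorem~\ref{main thm} is applied, following Thomas \cite{Thomas}, to construct finite complexes of type 2.

In \S\ref{onto sec} we prove Proposition~\ref{onto prop}. We also check directly that the condition in Lemma~\ref{recognition lem} singles out exactly one extension class. Thus \cite{KM} serves only to give meaning to the symbol $Q^r(\iota_n)$.

\section{Algebraic background} \label{background sec}

\subsection{The dual Steenrod algebra}

By Milnor \cite{Milnor}, the dual of $A$ is $A_*=\Z/2[\xi_1,\xi_2,\dots]$, with $|\xi_j|=2^j-1$ and with coproduct
$$\psi(\xi_j)=\sum_{i=0}^j \xi_{j-i}^{2^i}\otimes\xi_i \qquad (\xi_0=1).$$
The Milnor basis is dual to the monomial basis, and $Sq^i$ is dual to $\xi_1^i$.

Let $A$ act on the left of $A_*$ by $\langle Sq^iu,a\rangle=\langle u,aSq^i\rangle$, so that $Sq^i$ lowers the degree of a polynomial by $i$. The total square $Sq=\sum_i Sq^i$ is $\psi$ followed by the substitution $\xi_1=1$, $\xi_2=\xi_3=\dots=0$ in the second factor. It is therefore a ring homomorphism, and
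\begin{equation} \label{xi formula}
Sq(\xi_j)=\xi_j+\xi_{j-1}^2 \quad\text{for all } j\geq 1.
\end{equation}

\subsection{The modules $G(n)$ and their duals}

The basis of $G(n)$ used to define $q(n,r)$ is the classical one \cite[\S\S2.4--2.5]{Schwartz}: the map $A^d\ra G(n)_{n-d}$, $a\mapsto\iota_na$, is onto, and its kernel is spanned by the Milnor basis elements of excess greater than $n-d$.\footnote{The bound is misprinted as $n$ in \cite[Lemma~2.3]{Kuhn}; note that $\iota_1Sq^1=0$. Its value plays no role here.}

Dualizing these maps identifies the dual $J(n)$ of $G(n)$ with a left submodule of $A_*$. Polynomials of degree $d$ in $J(n)$ pair with $G(n)_{n-d}$. The basis dual to that of $G(n)$ consists of the monomials lying in $J(n)$, and the monomial $1$ is dual to $\iota_n$.

\subsection{The class $Q^r(\iota_n)$ and the proof of Lemma~\ref{recognition lem}}

The operations are defined through a cochain complex $R_*N$, which is an exact functor of the module $N$. It is constructed in \cite[Thm.~1.16]{KM} and reviewed in \cite[\S2.5]{Kuhn}. We need only its first differential. Here $R_0N=N$, and $R_1N$ is spanned by symbols $\sigma Q^iy$ of degree $1+i+|y|$. These are linear in $y\in N$, and vanish when $i<|y|$. The differential is
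$$d_0z=\sum_{k\geq 0}\sigma Q^{k-1}(zSq^k).$$

One identifies $\Ext^s_A(G(m),N)$ with $H^s(R_*N)_m$ by the isomorphism of universal $\delta$--functors that sends $f\in\Hom_A(G(m),N)$ to $f(\iota_m)$. In particular, connecting maps correspond. By definition, $Q^r(\iota_n)$ is then the class of
$$\sigma Q^r(\sigma^{-1}\iota_n)\in R_1(\Sigma^{-1}G(n))_{n+r}.$$

\begin{proof}[Proof of Lemma~\ref{recognition lem}]
The class of $E$ is the image of the identity of $G(n+r)$ under the connecting map, so it is represented by $d_0z$. The $k$th term of $d_0z$ vanishes when $k-1<n+r-k$, that is, when $2k\leq n+r$. The hypothesis gives the other terms, and we find $d_0z=\sigma Q^r(\sigma^{-1}\iota_n)$. (If $2(r+1)\leq n+r$, both sides are zero.)
\end{proof}

\section{Proofs of Theorem~\ref{main thm} and Proposition~\ref{key prop}} \label{main sec}

We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{main thm}]
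In the pullback of (\ref{basic ses}) along $q(n,r)$, the pair $z=(z(n,r),\iota_{n+r})$ is a lift of $\iota_{n+r}$. If $2k>n+r$, then $\iota_{n+r}Sq^k=0$, so $zSq^k$ lies in the kernel $\Sigma^{-1}G(n)=G(n)\otimes t_{-1}$. Proposition~\ref{key prop} gives its value, which is the one required by Lemma~\ref{recognition lem}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key prop}]
Let $\lambda:A_*\ra\Z/2$ be the ring homomorphism sending every $\xi_j$ to $1$. Since $z(n,r)$ is the sum of all basis elements of its degree,
$$\langle v\otimes t^j,z(n,r)\rangle=\lambda(v)$$
whenever $v\otimes t^j\in J(n)\otimes H^*(P_{-1})$ lies in the dual degree.

The coefficient to be computed lies in $G(n)_{n-d}$, where $d=k-r-1$. Let $u\in J(n)$ be a monomial of degree $d$. As $d<k$, we have $Sq^iu=0$ for $i>k$. The Cartan formula and (\ref{t formula}) now give
$$\langle u\otimes t^{-1},z(n,r)Sq^k\rangle=\sum_{i=0}^k\langle Sq^iu\otimes t^{k-i-1},z(n,r)\rangle=\lambda(Sq\,u).$$
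By (\ref{xi formula}), the ring homomorphism $\lambda\circ Sq$ sends every $\xi_j$ to $1+1=0$. So the pairing is nonzero exactly when $u=1$. This monomial is dual to $\iota_n$, and occurs exactly when $k=r+1$.
\end{proof}

\begin{rem}
The vanishing of $\lambda\circ Sq$ on the $\xi_j$ is not new. It is the dual form of Milnor's formula \cite[Cor.~6]{Milnor} for the conjugate of $Sq^i$, which Kuhn quotes. In this form it takes one line to prove, and applies directly to $z(n,r)$.
\end{rem}

\section{Proof of Proposition~\ref{onto prop}} \label{onto sec}

This section uses nothing from \cite{KM}. Its one further input is the standard presentation of Brown--Gitler modules \cite{BG,GoerssSurvey}:
\begin{equation} \label{presentation}
G(m)\cong\Sigma^mA/\{Sq^k \mid 2k>m\}A.
\end{equation}
Given an extension $0\ra N\ra E\ra G(m)\ra 0$ and a lift $z\in E$ of $\iota_m$, the elements $zSq^k$ with $2k>m$ lie in $N$. Call this list of elements the \emph{defect} of $z$.

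\begin{lem} \label{defect lem}
Two extensions of $G(m)$ by $N$ are equivalent if they contain lifts of $\iota_m$ with the same defect.
\end{lem}

\begin{proof}
Let $z\in E$ and $z'\in E'$ be the lifts. The Baer difference of the extensions is $(E\times_{G(m)}E')/\{(y,y)\mid y\in N\}$. There $(z,z')$ is a lift of $\iota_m$ killed by every $Sq^k$ with $2k>m$. By (\ref{presentation}), it defines a splitting.
\end{proof}

\begin{rem}
At most one extension class satisfies the condition in Lemma~\ref{recognition lem}, by Lemma~\ref{defect lem}, and \S\ref{main sec} exhibits one. That condition can therefore serve as an elementary definition of $Q(n,r)$.

It is also easy to apply. For $n\geq 1$, consider the desuspended Mahowald sequence
$$0\ra\Sigma^{-1}G(n)\ra\Sigma^{-1}G(2n)\ra G(2n-1)\ra 0,$$
whose first map is induced by $\iota_n\mapsto\iota_{2n}Sq^n$. The lift $\sigma^{-1}\iota_{2n}$ has defect $\sigma^{-1}\iota_n$ at $k=n$, and $0$ for $k>n$. So this sequence is $Q(n,n-1)$, which is \cite[Prop.~1.6(a)]{Kuhn}.
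\end{rem}

\begin{proof}[Proof of Proposition~\ref{onto prop}]
Take an extension of $G(m)$ by $\Sigma^{-1}M$ and a lift of $\iota_m$. Write its defect as $(\sigma^{-1}x_k)_{2k>m}$, with $x_k\in M_{m-k+1}$. Here $k\geq 1$, and $x_k=0$ for $k>m+1$. For $m/2<k\leq m+1$, let $f_k:G(m-k+1)\ra M$ send the generator to $x_k$, and put
$$w=\sum_k (f_k\otimes 1)\,z(m-k+1,k-1)\in (M\otimes H_*(P_{-1}))_m.$$
By Proposition~\ref{key prop}, the coefficient of $t_{-1}$ in $wSq^k$ is $x_k$ whenever $2k>m$. Let $\alpha:G(m)\ra M\otimes H_*(P_0)$ send $\iota_m$ to the image of $w$. In the pullback along $\alpha$, the lift $(w,\iota_m)$ has the given defect. By Lemma~\ref{defect lem}, the given extension is $\delta_M(\alpha)$.

Now suppose that $M$ vanishes above degree $n$, that $m\geq 2n-1$, and that $\delta_M(\alpha)=0$. Then $\alpha$ lifts to a map $G(m)\ra M\otimes H_*(P_{-1})$, sending $\iota_m$ to some $w=\sum_j y_j\otimes t_j$. If $w\neq 0$, take the least $j$ with $y_j\neq 0$. By (\ref{t formula}), the coefficient of $t_{-1}$ in $wSq^{j+1}$ is $y_j$. But $j\geq m-n$, so $2(j+1)>m$, and hence $wSq^{j+1}=0$. This contradiction shows that $w=0$, and so $\alpha=0$.
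\end{proof}

\end{document}
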